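\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheoremstyle{scit}{}{}{\itshape}{}{\scshape}{}{1em}{}
\newtheoremstyle{scrm}{}{}{}{}{\scshape}{}{1em}{}
\theoremstyle{scit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{scrm}
\newtheorem{remark}{Remark}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\sc #1:}\ \ }
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bO}{\overline\Omega}
\newcommand{\bQ}{\overline Q}
\newcommand{\bu}{\overline u}
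\newcommand{\bp}{\overline\varphi}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\K}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Oc}{\mathcal O}

\title{\bf Maximum norm tracking and measure-valued controls for a diffuse
interface model of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study an optimal control problem for the three-dimensional tumor growth model of
Hawkins-Daarud et al., without relaxation terms. Colli, Gilardi, Rocca and Sprekels
obtained first-order optimality conditions for bounded controls and $L^2$ tracking, and
left tracking in the maximum norm open. We settle this question, and at the same time
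admit pointwise state constraints and controls that are arbitrary finite measures in
space and time. The control-to-state operator is continuously differentiable from measures
into a space of H\"older continuous functions with optimal exponents. For
proliferation functions of at most linear growth, it is defined on all measures. No growth
restriction on the potential is needed, and singular potentials are allowed if their derivative
blows up at least like ${\rm dist}^{-1}$. This power is sharp: for every weaker power, and
for the logarithmic potential, an integrable control can drive the state to a pure phase.

\medskip
\noindent{\bf AMS (MOS) subject classification:} 35K61, 35R06, 49J20, 49K20, 92C50.

\section{Introduction}

We work in a bounded, connected, open set $\Omega\subset\R^3$ with smooth boundary and outer
normal ${\bf n}$, and write $Q=\Omega\times(0,T)$, $\Sigma=\partial\Omega\times(0,T)$.
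By $\M=C(\bQ)'$ we denote the space of finite signed Borel measures on $\bQ$. Our subject is
the following problem.

\medskip\noindent
{\bf (CP)}\quad Minimize $J(\vp)+j(u)$ over $u\in\M$, subject to $\vp\in\Cc$ and to the state system
\begin{align}
&\pt\vp-\Delta\mu=P(\vp)(\s-\mu),\qquad \mu=-\Delta\vp+F'(\vp)&&\text{in }Q,\label{s1}\\
&\pt\s-\Delta\s=-P(\vp)(\s-\mu)+u&&\text{in }Q,\label{s2}\\
&\dn\vp=\dn\mu=\dn\s=0\ \text{ on }\Sigma,\qquad \vp(0)=\vp_0,\quad\s(0)=\s_0&&\text{in }\Omega.\label{s3}
\end{align}
The functional $J$ and the set $\Cc$ are convex in $C(\bQ)$, and $j$ is convex on $\M$. The
model case is
\begin{align}
J(\vp)={}&b_Q\|\vp-\vp_Q\|_{C(\bQ)}+b_\Omega\|\vp(T)-\vp_\Omega\|_{C(\bO)}\label{J}\\
&+\tfrac{\beta_Q}2\|\vp-\vp_Q\|_{L^2(Q)}^2+\tfrac{\beta_\Omega}2\|\vp(T)-\vp_\Omega\|^2_{L^2(\Omega)},\nonumber
\end{align}
with nonnegative weights and continuous targets. The set $\Cc$ is either $C(\bQ)$ or
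$\{\vp_{\min}\le\vp\le\vp_{\max}\}$ with continuous bounds $\vp_{\min}<\vp_{\max}$, and $j$ is one of
\begin{equation}\label{j}
j_1(u)=\begin{cases}\frac{\beta_u}2\|u\|_{L^2(Q)}^2&\text{if }u_{\min}\le u\le u_{\max},\\
+\infty&\text{otherwise},\end{cases}\qquad j_2(u)=\beta_u\|u\|_{\M},
\end{equation}
where $u_{\min}\le u_{\max}$ belong to $L^\infty(Q)$.

The system goes back to \cite{HZO} and was analyzed in \cite{FGR}. Here $\vp$ is the tumor cell
fraction, $\mu$ the chemical potential, $\s$ the nutrient, $F$ a double-well potential and $P$ the
proliferation function. The control $u$ is a supply of nutrient or of a drug. A Dirac mass
describes an injection at one point and one instant, and $\|u\|_\M$ is the total dose.

The closest earlier work is that of Colli, Gilardi, Rocca and Sprekels \cite{CGRS}. For potentials
of polynomial growth of order less than six, they proved that $u\mapsto\vp$ is differentiable from
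$L^2(Q)$ into a space embedded in $C([0,T];L^2(\Omega))$. They deduced optimality conditions for
$b_Q=b_\Omega=0$, $j=j_1$, without state constraints, and singled out $L^\infty$ tracking as
preferable for the patient but not accessible. Cavaterra, Rocca and Wu \cite{CRW} added a
free treatment time, restated the $L^\infty$ problem as open, and also asked for pointwise state
constraints. Logarithmic potentials, sparsity and second-order conditions have been treated for
relaxed versions of the system \cite{Sig,ST,CSS,CRS}, with $L^2$ tracking and with controls that are functions.
Measure-valued controls were studied for the heat equation in \cite{CK} and for a two-dimensional
viscous Cahn--Hilliard fluid model in \cite{Per}. For measures as multipliers of state constraints we
refer to \cite{Cas}.

The results of this paper are as follows.
\begin{enumerate}
\item[(i)] The set $\U\subset\M$ of controls with a solution on $[0,T]$ is open. On $\U$, the map
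$u\mapsto\vp$ is of class $C^1$ into $C([0,T];H^\alpha(\Omega))\cap C^{1/4}([0,T];C(\bO))$ for every
$\alpha<5/2$ (Theorem \ref{T:diff}). Neither $5/2$ nor $1/4$ can be increased.
\item[(ii)] We have $\U=\M$ if $F$ and $F''$ are bounded below, $P$ and $\sqrt P$ are Lipschitz, and $F'$ blows up at
least like ${\rm dist}^{-1}$ at each finite endpoint of its domain (Theorem \ref{T:glob}). This is false for
${\rm dist}^{-\gamma}$ with $\gamma<1$ (Proposition \ref{P:sharp}).
\item[(iii)] The adjoint system is solvable for every measure datum, and the component that acts on
the control is continuous. This gives first-order conditions for {\bf (CP)} (Theorem \ref{T:opt}).
They contain those of \cite{CGRS}, answer the $L^\infty$ question under the hypotheses of that
paper as well as under those of (ii), and cover the logarithmic potential under state constraints.
\end{enumerate}
Two cases are not decided here; they are described in Remark \ref{R:open}.

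Behind (i) and (iii) is the fact that $\s$ stays bounded in $L^1(\Omega)$, while the three-dimensional
biharmonic heat kernel has the integrable size $t^{-3/4}$. The main difficulty is (ii). The usual
proofs of boundedness and separation for Cahn--Hilliard equations (see, e.g., \cite{MZ,LP}) differentiate
in time and bound $\mu$ in $L^\infty(0,T;H^1(\Omega))$. For measures no such bound is available.
We compare $\vp$ instead, on each short time interval, with an unforced gradient flow, and iterate over
scales in the manner of Campanato. This uses the smoothing inequality of H.~Br\'ezis \cite{Br} and a
functional of the type that defines the interpolation classes of D.~Br\'ezis \cite{DB}. A level set argument
in the style of Talenti \cite{Tal} compensates for the zeros of $P$ in the energy estimate.

\paragraph{Plan of the paper.} Section 2 treats the state system: local theory, global existence, and
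counterexamples. Differentiability is proved in Section 3. Section 4 contains the existence of optimal
controls, the adjoint system and the optimality conditions.

\medskip
We put $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\dn v=0\}$. The norm of $L^p(\Omega)$ is
$\|\cdot\|_p$, and $[v]$ is the mean value of $v$. Let $A=1-\Delta$ with Neumann conditions and
$V_\alpha=D(A^{\alpha/2})\subset H^\alpha(\Omega)$, so that $V_1=V$, $V_2=W$ and $V_3=W\cap H^3(\Omega)$.
For $v\in W$, respectively $v\in W\cap W^{2,6}(\Omega)$, we have
\begin{align}
&\|v\|_\infty\le C\|v\|_V^{1/2}\|v\|_W^{1/2},\qquad \|v\|_H^2\le\|v\|_{V'}\|v\|_V,\label{agmon}\\
&\|v\|_\infty\le C\|v\|_V^{3/4}\|v\|_{W^{2,6}}^{1/4},\qquad
\|v\|_\infty\le C\|v\|_{V'}^{3/8}\|v\|_{W^{2,6}}^{5/8}.\label{GN}
\end{align}
The last inequality is the Gagliardo--Nirenberg inequality
$\|\nabla w\|_\infty\le C\|w\|_2^{3/8}\|w\|_{W^{3,6}}^{5/8}$ for $w=\nabla A^{-1}v$, combined with elliptic
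regularity. We also use $L^{6/5}(\Omega)\subset V'$ and $W^{2,6}(\Omega)\subset C^{1,1/2}(\bO)$.

\section{General assumptions and results on the state system}

The following two hypotheses are always in force.

\smallskip\noindent
{\bf (H1)}\ \ $I=(s_-,s_+)$ with $-\infty\le s_-<s_+\le\infty$, and $F\in C^3(I)$, $P\in C^1(I)$.

\noindent
{\bf (H2)}\ \ $\vp_0\in V_3$, $\vp_0(\bO)\subset I$, and $\s_0$ is a finite measure on $\bO$.

\smallskip\noindent
The next two are assumed only where we say so.

\smallskip\noindent
{\bf (H3)}\ \ $F$ and $F''$ are bounded below, and $\liminf_{s\to s_\pm}|s-s_\pm|\,|F'(s)|>0$ if $s_\pm$ is finite.

\noindent
{\bf (H4)}\ \ $P\ge0$, and both $P$ and $\sqrt P$ are Lipschitz continuous on $I$.

\smallskip\noindent
Hypothesis {\bf (H3)} admits arbitrarily fast growth if $I=\R$. It also admits the potential $-\ln(1-s^2)-cs^2$,
used for tumor growth in \cite{Sch}. Hypothesis {\bf (H4)} holds if $P\ge0$ on $\R$ and $P',P''$ are bounded, because then
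$|P'|^2\le2P\sup|P''|$.

We need two linear solution operators. Let $Z=L^1(\Omega)+V'$. The spectral theorem and \eqref{agmon} show that
$e^{-tA^2}:H\to C(\bO)$ has norm at most $Ct^{-3/8}$. By duality and the semigroup property,
\begin{equation}\label{sg}
\|e^{-tA^2}g\|_{V_\alpha}\le Ct^{-3/8-\alpha/4}\|g\|_Z,\qquad
\|A^{2i}e^{-tA^2}g\|_\infty\le Ct^{-3/4-i}\|g\|_Z
\end{equation}
for $0<t\le T$, $\alpha\ge0$ and $i=0,1$. The same bounds hold for measures $g$ on $\bO$, with the total
variation norm. We fix any $\alpha\in(2,5/2)$ and set
\[
\K g(t)=\int_0^te^{-(t-\tau)A^2}g(\tau)\,d\tau,\qquad \X=C([0,T];V_\alpha)\cap C^{1/4}([0,T];C(\bO)).
\]
Since $3/8+\alpha/4<1$ and $\int_0^\infty\min\{\tau^{-3/4},h\tau^{-7/4}\}\,d\tau=Ch^{1/4}$, we obtain that
\begin{equation}\label{K}
\K:L^\infty(0,T;Z)\to\X\quad\text{is bounded.}
\end{equation}
Similarly, $t\mapsto e^{-tA^2}\vp_0$ belongs to $\X$. Next, let $G$ be the Neumann heat kernel, and put
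\[
\Hc u(t)=\int_{\bO\times[0,t)}G(t-\tau,\cdot,y)\,du(y,\tau),\qquad
\Hc^*w(t)=\int_t^Te^{(\tau-t)\Delta}w(\tau)\,d\tau .
\]
We have $\|G(t,\cdot,y)\|_1=1$ and $\|G(t,\cdot,y)\|_\infty\le Ct^{-3/2}$, hence
$\|G(t,\cdot,y)\|_{6/5}\le Ct^{-1/4}$. By Minkowski's inequality,
\begin{equation}\label{H}
\|\Hc u(t)\|_1\le|u|(\bO\times[0,t)),\qquad \|\Hc u\|_{L^{8/3}(0,T;L^{6/5}(\Omega))}\le C\|u\|_\M .
\end{equation}
The operator $\Hc^*$ maps $L^1(0,T;C(\bO))$ into $C(\bQ)$, and $\int_Qw\,\Hc u=\int\Hc^*w\,du$.
In particular, $\Hc$ maps weakly star convergent sequences in $\M$ to weakly convergent ones in $L^{6/5}(Q)$.

A {\em solution} of \eqref{s1}--\eqref{s3} on $[0,t_1]$ is a triple such that $\vp\in C([0,t_1];W)$ takes its
values in $I$, $\mu=-\Delta\vp+F'(\vp)$, $\s\in L^\infty(0,t_1;L^1(\Omega))$, and
\begin{align}
&\vp=e^{-tA^2}\vp_0+\K g,\qquad \s=\Hc(\s_0\otimes\delta_0+u-R),\label{mild}\\
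&\text{where}\quad R=P(\vp)(\s-\mu),\qquad g=A(\vp-F'(\vp))+\mu+R.\nonumber
\end{align}
These are Duhamel's formulas, since \eqref{s1} reads $\pt\vp+A^2\vp=g$. Note that $\vp$ is continuous, so
a solution is separated from $s_\pm$. We denote by $\U$ the set of all $u\in\M$ with a solution on $[0,T]$.

\begin{theorem}\label{T:loc}
{\rm(i)} For every $u\in\M$ there is a unique maximal solution. Either $u\in\U$ and $\vp\in\X$, or the
solution is defined on some interval $[0,t_*)$, $0<t_*\le T$, and the values of $\vp$ lie in no compact subset of $I$.

\noindent{\rm(ii)} Let $u_n\to u$ weakly star in $\M$. Suppose that either $u\in\U$, or all $u_n$ belong to $\U$ and
their states $\vp_n$ take values in one compact subset of $I$. Then $u\in\U$, $u_n\in\U$ for large $n$, and
$\vp_n\to\vp$ in $C([0,T];W)$.
\end{theorem}

\begin{proof}
(i) The map $(\vp,\s)\mapsto(g,R)$ from $W\times L^1(\Omega)$ to $Z\times L^1(\Omega)$ is Lipschitz on bounded
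sets on which $\vp$ takes values in a compact subset of $I$. Moreover,
\begin{equation}\label{lin}
\|g\|_Z+\|R\|_1\le C(1+\|\vp\|_W+\|\s\|_1),
\end{equation}
where $C$ depends only on bounds for $F'$, $F''$, $P$ on the range of $\vp$. By \eqref{sg} and \eqref{H}, the integral
operators in \eqref{mild} have kernels of size at most $C(t-\tau)^{-7/8}$ in these norms. The contraction principle in
$C([0,t_1];W)\times L^\infty(0,t_1;L^1(\Omega))$ gives local existence and uniqueness. If $\vp$ stays in a compact
subset of $I$ on $[0,t_*)$, then \eqref{lin} and the singular Gronwall lemma \cite[Lemma 7.1.1]{Hen} bound $g$ and $R$.
Then \eqref{mild} extends the solution to $t_*$, where the argument can be restarted. Finally, \eqref{K} gives $\vp\in\X$.

(ii) Choose a compact interval $I_0\subset I$ whose interior contains the values of $\vp$ in the first case, and of
all $\vp_n$ in the second. Modify $F$ and $P$ outside $I_0$ so that they have compact support in $\R$. Then \eqref{lin} holds
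with a fixed constant. Hence the modified system has solutions $(\widetilde\vp_n,\widetilde\s_n)$ on $[0,T]$, and they are bounded in
$\X\times(L^\infty(0,T;L^1(\Omega))\cap L^{6/5}(Q))$. Along a subsequence, $\widetilde\vp_n$ converges in $C([0,T];W)$ by
the Arzel\`a--Ascoli theorem, and $\widetilde\s_n$ converges weakly in $L^{6/5}(Q)$. The reaction terms therefore converge
weakly in $L^1(Q)$, where $\K$ and $\Hc$ are bounded, and we may pass to the limit in \eqref{mild}. By uniqueness, the whole
sequence $\widetilde\vp_n$ converges to the modified state $\widetilde\vp$ of $u$. In the first case $\widetilde\vp=\vp$, and in
the second $\widetilde\vp_n=\vp_n$. In both cases $\widetilde\vp$ and, for large $n$, $\widetilde\vp_n$ take values in $I_0$, so
they solve the original system.
\end{proof}

\begin{remark}\label{R:src}
Theorem 2.1 of \cite{CGRS} provides a strong solution for every $u\in L^2(Q)$ if $I=\R$, $\vp_0\in V_3$, $\s_0\in V$, and the following holds.
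The function $P\in C^{1,1}_{\rm loc}(\R)$ is nonnegative with $|P'(s)|\le C(1+|s|^3)$. The potential is $F=F_0+F_1$ with $F_i\in C^4(\R)$, $F_1''$ bounded, $F_0''$
comparable to $1+|s|^{\rho-2}$ for some $\rho\in[2,6)$, and $F(s)\ge c|s|-C$ with $c>0$. That solution has
$\vp\in H^1(0,T;V)\cap L^\infty(0,T;V_3)$ and satisfies \eqref{mild}. Thus $L^2(Q)\subset\U$ under the hypotheses of \cite{CGRS}.
\end{remark}

\begin{theorem}\label{T:glob}
If {\bf (H3)} and {\bf (H4)} hold, then $\U=\M$. The states belonging to a bounded subset of $\M$ take their values in a
common compact subset of $I$.
\end{theorem}

We first collect some standard consequences of {\bf (H3)}. We may assume $F\ge0$. Fix $c\ge1$ with $F''\ge1-c$, and put
$f(s)=F'(s)+cs$ and $\widehat f(s)=F(s)+cs^2/2$. Then $f'\ge1$, $f(I)=\R$, and $\widehat f\to\infty$ at both ends of $I$.
We set $\widehat f=\infty$ outside $I$, and
\[
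m(v)=-\Delta v+f(v),\qquad D=\{v\in W:\ f(v)\in H,\ m(v)\in V\}.
\]
Let $v,w\in D$. Testing $m(v)-k$ with truncations of $(f(v)-k)^5$ gives $\|f(v)-k\|_6\le\|m(v)-k\|_6$ for every $k\in\R$.
The choices $k=[m(v)]$ and $k=0$ yield
\begin{equation}\label{ell}
\|\Delta v\|_6\le C\|\nabla m(v)\|_H,\qquad \|v\|_{W^{2,6}}+\|f(v)\|_6\le C(1+\|m(v)\|_V).
\end{equation}
For $k$ in a compact subset of $I$ we have $f(s)(s-k)\ge c_0|f(s)|-C$ with some $c_0>0$ (cf.\ \cite{MZ}). Since $[m(v)]=[f(v)]$ and $f'\ge 1$,
\begin{equation}\label{mean}
c_0|\Omega|\,|[m(v)]|\le\io m(v)(v-k)+C,\qquad \io(m(v)-m(w))(v-w)\ge\|v-w\|_V^2 .
\end{equation}
Finally, let $B:V\to V'$ be the Riesz map of an equivalent Hilbert norm $\|\cdot\|_B$ on $V$, with dual norm $|\cdot|_B$. In the Hilbert space
$(V',|\cdot|_B)$, the functional $\io(\frac12|\nabla v|^2+\widehat f(v))$ is convex and lower semicontinuous. Its subdifferential is
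$Bm(v)$, with domain $D$ (cf.\ \cite{Br2}). By \cite[Thms.\ 3.1 and 3.2]{Br}, the gradient flow $y'+Bm(y)=0$, $y(0)=y_0\in D$, stays in $D$,
and for all $v\in D$ and $h>0$,
\begin{equation}\label{brezis}
h\|m(y(h))\|_B\le|y_0-v|_B+h\|m(v)\|_B,\qquad |y(h)-y_0|_B\le2|y_0-v|_B+h\|m(v)\|_B .
\end{equation}

\begin{lemma}\label{L:level}
If $v\in W\cap W^{2,6}(\Omega)$ and $[a,b]\subset v(\bO)$, then
$b-a\le C\|\Delta v\|_6\,|\{a<v<b\}|^{1/2}$, where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
One half of $[a,b]$ lies on one side of a median of $v$. After passing to this half and possibly to $-v$, we may assume that
$\Theta(\tau):=|\{v>\tau\}|$ satisfies $0<\Theta\le|\Omega|/2$ on $(a,b)$. For $a<\tau<\tau'<b$, let $w=\min\{(v-\tau)^+,\tau'-\tau\}$. Then
\[
\|\nabla w\|_H^2=-\io w\Delta v\le(\tau'-\tau)\|\Delta v\|_6\,\Theta(\tau)^{5/6}.
\]
Since $w$ vanishes on half of $\Omega$, the Sobolev--Poincar\'e inequality gives
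\[
(\tau'-\tau)^2\Theta(\tau')^{4/3}\le\|w\|_{3/2}^2\le C\|\nabla w\|_1^2\le C(\Theta(\tau)-\Theta(\tau'))\|\nabla w\|_H^2 .
\]
Dividing by $(\tau'-\tau)^2$ and letting $\tau'\searrow\tau$, we get $1\le-C\|\Delta v\|_6(\sqrt\Theta)'$ almost everywhere. It remains to integrate and to use that
$\Theta$ is nonincreasing and $\sqrt{\Theta(a+)}-\sqrt{\Theta(b-)}\le|\{a<v<b\}|^{1/2}$.
\end{proof}

\begin{proof}[\normalfont\scshape Proof of Theorem \ref{T:glob}]
Suppose that $u\notin\U$, and let $t_*$ be as in Theorem \ref{T:loc}. Put $m=m(\vp)=\mu+c\vp$, $\pi=P(\vp)$ and $\Pi=\|\pi\|_\infty$.
For $\kappa\in(0,1]$ choose $t_\kappa\in(0,t_*)$, nonincreasing in $\kappa$, with $|u|(\bO\times(t_\kappa,t_*))\le\kappa$.
Let $\s_\kappa$ be the image under $\Hc$ of the restriction of $u$ to this set. Then $\|\s_\kappa(t)\|_1\le\kappa$.

On $[0,t_1]$ with $t_1<t_*$, \eqref{H} and \eqref{mild} give $\s\in L^2(0,t_1;L^{6/5}(\Omega))$, so that $g,R\in L^2(0,t_1;V')$.
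By linear parabolic theory, $\vp\in H^1(0,t_1;V')\cap L^2(0,t_1;V_3)$ and $\Hc R\in H^1(0,t_1;V')\cap L^2(0,t_1;V)$. In particular $\mu\in L^2(0,t_1;V)$.
This justifies the tests below.

\step{First estimate}
Let $\kappa_0$ be a number to be chosen, fix $t_0\in(t_{\kappa_0},t_*)$, and put $z=\s-\s_{\kappa_0}$ and $\zeta=\mu-z$. On $(t_0,t_*)$,
\[
\pt\vp-\Delta\mu=R,\qquad\pt z-\Delta z=-R,\qquad R=\pi(\s_{\kappa_0}-\zeta).
\]
Thus $[\vp+z]$ is constant, and it is bounded in terms of $\vp_0$, $\s_0$ and $\|u\|_\M$. Set
\[
\E=1+\io\bigl(\tfrac12|\nabla\vp|^2+F(\vp)+\tfrac12z^2\bigr),\qquad \D=\|\nabla\mu\|_H^2+\|\nabla z\|_H^2+\io\pi\zeta^2 .
\]
Until $\kappa_0$ is fixed, the constants do not depend on it. We have $\|\vp\|_V^2\le C\E$, and \eqref{ell} gives $\|\vp\|^2_{W^{2,6}}\le C(\E+\D)$. By \eqref{GN},
\begin{equation}\label{Pi}
\Pi\le C(1+\|\vp\|_\infty)\le C\E^{3/8}(\E+\D)^{1/8}.
\end{equation}
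Testing the two equations with $\mu$ and $z$, and writing $\zeta=(\zeta-[\zeta])+[\zeta]$, we find
\begin{equation}\label{en}
\E'+\D=\io\pi\s_{\kappa_0}\zeta\le C\Pi\|\s_{\kappa_0}\|_{6/5}\D^{1/2}+\kappa_0\Pi\,|[\zeta]| .
\end{equation}
To bound the last term when $\Pi>0$, let $S=\{\pi\ge\Pi/2\}$. If $S\ne\Omega$, the range of $\vp$ contains an interval on which $P\ge\Pi/2$,
with $P=\Pi$ at one end and $P=\Pi/2$ at the other. By {\bf (H4)}, its length is at least $\max\{\Pi,\Pi^{1/2}\}/C$. Hence, in either case, Lemma \ref{L:level} shows that
\[
|S|^{-1/2}\le C\bigl(1+\|\Delta\vp\|_6/\max\{\Pi,\Pi^{1/2}\}\bigr).
\]
Averaging the inequality $|[\zeta]|\le|\zeta|+|\zeta-[\zeta]|$ over $S$, we obtain
\[
\Pi|[\zeta]|\le C\bigl(\Pi^{1/2}|S|^{-1/2}+\Pi|S|^{-1/6}\bigr)\D^{1/2}\le C(1+\Pi+\|\Delta\vp\|_6)\D^{1/2}\le C_1(\E+\D).
\]
We now fix $\kappa_0=\min\{1,1/(4C_1)\}$. By \eqref{Pi} and Young's inequality, \eqref{en} becomes
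\[
\E'+\tfrac12\D\le C\bigl(1+\|\s_{\kappa_0}\|_{6/5}^{8/3}\bigr)\E .
\]
By \eqref{H} and Gronwall's lemma, $\E$ is bounded and $\D$ is integrable on $(t_0,t_*)$. Hence $\Pi\in L^8(t_0,t_*)$.
Jensen's inequality for $\widehat f$ confines $[\vp]$ to a compact subset of $I$, and \eqref{mean} with $k=[\vp]$ gives
$|[m]|\le C(1+\|\nabla m\|_H)$. Also, $\|R\|_{6/5}\le\Pi\|\s_{\kappa_0}\|_{6/5}+\|\sqrt\pi\|_3\D^{1/2}$ is square integrable. Therefore
\begin{equation}\label{bounds}
\vp\in H^1(t_0,t_*;V')\cap L^\infty(t_0,t_*;V),\qquad m\in L^2(t_0,t_*;V).
\end{equation}
It follows that $\pi$ is bounded in $L^6(\Omega)$ and extends to an element of $C([t_0,t_*];H)$, with
\begin{equation}\label{dpi}
\|\pi(\tau)-\pi(t)\|_H\le C\|\vp(\tau)-\vp(t)\|_{V'}^{1/2}
\end{equation}
by \eqref{agmon}. For each $\kappa\le\kappa_0$, the function $\s-\s_\kappa=z+(\s_{\kappa_0}-\s_\kappa)$ is bounded in $H$ near $t_*$, by the smoothing
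effect of the heat kernel. Finally, H\"older's inequality shows that, with $\theta=3/4$ and $C$ independent of $\kappa$,
\begin{equation}\label{theta}
\|\pi\s_\kappa\|_{L^{8/7}(t,t+h;L^1(\Omega))}\le C\kappa h^\theta\qquad\text{for }t_0\le t<t+h<t_* .
\end{equation}
Once $\vp$ is known to be bounded, \eqref{theta} holds with $\theta=7/8$. The next two steps apply to both values of $\theta$.

\step{Second estimate}
Let $\ep\in(0,1]$ and $\kappa\le\kappa_0$. Constants $C$ are independent of $\ep$ and $\kappa$, constants $C_\ep$ are independent of $\kappa$,
and $C_{\ep,\kappa}$ may depend on both. For $t\in[t_0,t_*]$ define
\[
B_tv=-\Delta v+\pi(t)v+\ep[v],\qquad\|v\|_t^2=\|\nabla v\|_H^2+\io\pi(t)v^2+\ep|\Omega|[v]^2,
\]
and let $|\cdot|_t$ be the dual norm. For fixed $\ep$, these norms are equivalent to those of $V$ and $V'$, and $B_t^{-1}:H\to W$ is bounded,
uniformly in $t$. From \eqref{agmon} and Poincar\'e's inequality we get
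\begin{equation}\label{norms}
\|B_t^{-1}w\|_\infty\le C_\ep|w|_t^{3/4}\|w\|_V^{1/4},\qquad|w-[w]|_t\le C\|w\|_H,\qquad|1|_t\le C\ep^{-1/2}.
\end{equation}
We put
\[
K_t(h,w)=\inf_{v\in D}\bigl(|w-v|_t+h\|m(v)\|_t\bigr),\qquad K=K_{t_*}.
\]
We consider only times $t<t+h<t_*$ so close to $t_*$, depending on $\ep$ and $\kappa$, that the following holds: the norms with indices $t$ and $t_*$
differ by a factor of at most $2$, $\|\s-\s_\kappa\|_H\le C_{\ep,\kappa}$ on $(t,t_*)$, $h\le1$, and
\[
X:=\max_{t\le\tau\le t+h}|\vp(\tau)-\vp(t)|_t\le1 .
\]
On $(t,t+h)$ we freeze the operator at time $t$ and write the equation for $\vp$ as
\begin{align}
&\vp'+B_tm=\pi\s_\kappa+\Gamma,\label{frozen}\\
&\Gamma=\pi(\s-\s_\kappa)+c(\pi\vp-\Delta\vp)+(\pi(t)-\pi)m+\ep[m].\nonumber
\end{align}
Let $N=\int_t^{t+h}|\Gamma|_t\,d\tau$ and $M=\int_t^{t+h}|[m]|\,d\tau$. The first two terms of $\Gamma$ are bounded in $V'$, and
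$\|(\pi(t)-\pi)m\|_{6/5}\le\|\pi(t)-\pi\|_2\|m\|_3$. Thus \eqref{bounds}, \eqref{dpi} and \eqref{norms} give
\begin{equation}\label{N}
N\le C_{\ep,\kappa}h+C_\ep h^{1/2}X^{1/2}+C\ep^{1/2}M\le C_{\ep,\kappa}h+C\ep^{1/2}(X+M).
\end{equation}
To estimate $M$, put $w=\vp-[\vp(t)]$. By \eqref{norms}, $|w|_t\le C+X\le C$ and $\|B_t^{-1}w\|_\infty\le C_\ep$ on $(t,t+h)$.
Testing \eqref{frozen} with $B_t^{-1}w$, we obtain
\[
\io mw=\langle\pi\s_\kappa+\Gamma,B_t^{-1}w\rangle-\frac12\frac d{d\tau}|w|_t^2 .
\]
The values of $|w|_t^2$ at $t$ and $t+h$ differ by at most $CX$. Hence \eqref{mean} and \eqref{theta} imply that
$M\le C(h+X+N)+C_\ep\kappa h^\theta$. Inserting this in \eqref{N}, we find for small $\ep$ that
\begin{equation}\label{N2}
N\le C\ep^{1/2}X+C_\ep\kappa h^\theta+C_{\ep,\kappa}h .
\end{equation}

Now let $y$ solve $y'+B_tm(y)=0$ with $y(t)=\vp(t)$. Put $d=\vp-y$ and $e=\max_{[t,t+h]}|d|_t$. We subtract the equations and test with $B_t^{-1}d$.
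By \eqref{mean} and \eqref{norms},
\[
\frac12\frac{\rm d}{{\rm d}\tau}|d|_t^2+\|d\|_V^2\le C_\ep\|\pi\s_\kappa\|_1|d|_t^{3/4}\|d\|_V^{1/4}+|\Gamma|_t|d|_t .
\]
Young's inequality and \eqref{theta} give $\frac12e^2\le C_\ep(\kappa h^\theta)^{8/7}e^{6/7}+Ne$, whence $e\le C_\ep\kappa h^\theta+4N$.
The second inequality in \eqref{brezis} shows that $X\le e+2K_t(h,\vp(t))$. Together with \eqref{N2}, this yields for small $\ep$
\[
e\le C\ep^{1/2}K_t(h,\vp(t))+C_\ep\kappa h^\theta+C_{\ep,\kappa}h .
\]
Let $0<\lambda\le1/2$. We use $v=y(t+h)$ in the definition of $K_t$ and apply the first inequality in \eqref{brezis}. This gives
$K_t(\lambda h,\vp(t+h))\le e+\lambda K_t(h,\vp(t))$, so that
\[
K(\lambda h,\vp(t+h))\le C_2(\lambda+\ep^{1/2})K(h,\vp(t))+C_\ep\kappa h^\theta+C_{\ep,\kappa}h .
\]
We fix $\ep=\lambda^2$, with $\lambda$ so small that the preceding estimates hold and $2C_2\lambda\le\lambda^{15/16}$. From now on, constants may depend on $\ep$, but not on $\kappa$.
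Since $\theta<1$, there are $\tau_0<t_*$ and $h_0\in(0,(t_*-\tau_0)/2)$, both depending on $\kappa$, such that
\begin{equation}\label{decay}
K(\lambda h,\vp(t+h))\le\lambda^{15/16}K(h,\vp(t))+C\kappa h^\theta\qquad\text{if }\tau_0\le t<t+h<t_*,\ \ h\le h_0 .
\end{equation}

\step{Third estimate}
Put $h_i=\lambda^ih_0$, $\tau_{i+1}=\tau_i+h_i$ and $k_i=h_i^{-\theta}\sup_{\tau_i\le t<t_*}K(h_i,\vp(t))$.
Then $\tau_i\le\tau_\infty:=\tau_0+2h_0<t_*$, and $k_0<\infty$, as one sees by taking a constant $v$. By \eqref{decay},
$k_{i+1}\le\lambda^{15/16-\theta}k_i+C\kappa$. Hence there is $i_0$ such that $k_i\le C\kappa$ and $\kappa h_i^{\theta-1}\ge1$ for $i\ge i_0$.
In view of \eqref{ell}, for every $t\in[\tau_\infty,t_*)$ and $i\ge i_0$ there is $v_i\in D$ with
\begin{equation}\label{vi}
\|\vp(t)-v_i\|_{V'}\le C\kappa h_i^\theta,\qquad\|v_i\|_{W^{2,6}}+\|f(v_i)\|_6\le C\kappa h_i^{\theta-1}.
\end{equation}
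The second inequality in \eqref{GN} gives $\|v_i-v_{i+1}\|_\infty\le C\kappa h_i^{\theta-5/8}$. Summing the geometric series, we obtain
\begin{equation}\label{sup}
\|\vp(t)-v_i\|_\infty\le C\kappa h_i^{\theta-5/8}\qquad\text{for }i\ge i_0 .
\end{equation}

\step{Conclusion of the proof}
With $\theta=3/4$, $\kappa=\kappa_0$ and $i=i_0$, the estimates \eqref{vi} and \eqref{sup} show that $\vp$ is bounded on $\bO\times[0,t_*)$.
We may therefore apply them with $\theta=7/8$. Suppose that $s_+<\infty$. By {\bf (H3)}, $f(s)\ge c_1/(s_+-s)$ near $s_+$ for some $c_1>0$.
Take $\kappa$ small, then $i\ge i_0$ large, and put $\ell=h_i^{1/4}$. For $t\in[\tau_\infty,t_*)$ we have
\[
\|\vp(t)-v_i\|_\infty\le C\kappa\ell\le\ell/2,\qquad\|\nabla v_i\|_{C^{1/2}(\bO)}+\|f(v_i)\|_6\le C\kappa\ell^{-1/2}.
\]
Let $v_i$ attain its maximum at $x_1\in\bO$. Then $\nabla v_i(x_1)=0$; if $x_1\in\partial\Omega$, this follows from $\dn v_i=0$. Therefore
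$v_i\ge v_i(x_1)-C\kappa\ell\ge v_i(x_1)-\ell$ on $\Omega\cap B(x_1,\ell)$, a set of measure at least $\ell^3/C$.
If $v_i(x_1)\ge s_+-\ell$, then $f(v_i)\ge c_1/(2\ell)$ almost everywhere on this set, so that $\|f(v_i)\|_6\ge\ell^{-1/2}/C$.
For small $\kappa$ this contradicts the upper bound. Hence $v_i\le s_+-\ell$ and $\vp(t)\le s_+-\ell/2$, where $\ell$ does not depend on $t$.

A finite endpoint $s_-$ is treated in the same way. Thus $\vp$ stays in a compact subset of $I$, contrary to Theorem \ref{T:loc}(i), and $\U=\M$.
Closed balls of $\M$ are weakly star sequentially compact. By Theorem \ref{T:loc}(ii), their states form compact subsets of $C(\bQ)$, which proves the last assertion.
\end{proof}

\begin{remark}
The Lipschitz continuity of $\sqrt P$ was used only to estimate the right-hand side of \eqref{en}. It can be dropped if $P$ and $PF'$ are bounded, since then
$\|\pi\zeta\|_6\le C(\E+\D)^{1/2}$. This covers $P(s)=1-s^2$ with $F(s)=-\ln(1-s^2)-cs^2$.
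\end{remark}

The next result shows to what extent the hypotheses and the exponents are sharp.

\begin{proposition}\label{P:sharp}
Let $\vp_0\equiv s_0\in I$ and $\s_0\equiv F'(s_0)$.

\noindent{\rm(i)} Let $P\equiv1$, $s_+<\infty$ and $F\in C^\infty(I)$. Suppose that, for some $\gamma\in(0,1)$,
$|F^{(1+i)}(s)|\le C_i(s_+-s)^{-\gamma-i}$ near $s_+$ for all $i\ge0$. Then some $u\in L^1(Q)$ drives $\vp$ to $s_+$ at time $T$, so that $u\notin\U$.
This applies in particular to the logarithmic potential $(1+s)\ln(1+s)+(1-s)\ln(1-s)-cs^2$.

\noindent{\rm(ii)} Let $F(s)=\frac14(1-s^2)^2$ and $P(s)=(1+s^2)^{\omega/2}$ with $\omega>2$. Then $\vp$ blows up at time $T$ for some $u\in L^1(Q)$.

\noindent{\rm(iii)} Let $F(s)=\frac14(1-s^2)^2$ and $P\equiv1$. For any $\theta>1/4$ and $\alpha'>5/2$ there is $u\in L^1(Q)$ with
$\vp\notin C^\theta([0,T];C(\bO))$ and $\vp(T)\notin H^{\alpha'}(\Omega)$.
\end{proposition}

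\begin{proof}
Fix $x_0\in\Omega$ and let $\varrho=(|x-x_0|^4+T-t)^{1/4}$. Then $\varrho^{-a}\in L^1(Q)$ for $a<7$. We write $w=\Oc(\varrho^a)$ if
$\pt^i\partial_x^nw=O(\varrho^{a-4i-|n|})$ near $(x_0,T)$ for all $i$ and $n$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $(x_0,T)$, and supported in a
small neighborhood of this point. For a profile $\psi$ specified below, define successively
\begin{gather*}
\vp=s_0+\chi(\psi-s_0),\qquad\mu=-\Delta\vp+F'(\vp),\qquad R=\pt\vp-\Delta\mu,\\
\s=\mu+R/P(\vp),\qquad u=\pt\s-\Delta\s+R .
\end{gather*}
These functions are smooth away from $(x_0,T)$, and they solve \eqref{s1}--\eqref{s3} for $t<T$. We have $u\in L^1(Q)$ as soon as
$\s=\Oc(\varrho^{-a})$ and $R=\Oc(\varrho^{-a-4})$ for some $a<3$.

In (i), take $\psi=s_+-\varrho^k$ with $1<k<1/\gamma$. Then $\mu=\Oc(\varrho^{-b})$ with $b=\max\{2-k,k\gamma\}<1$, and both $R$ and $\s$ are $\Oc(\varrho^{-b-2})$.

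In (ii), take $\psi=\varrho^{-k}$ with $1/(\omega-1)<k<1$. Then $\mu=\Oc(\varrho^{-k-2})$, $R=\Oc(\varrho^{-k-4})$ and $1/P(\vp)=\Oc(\varrho^{k\omega})$.
So we may take $a=\max\{k+2,k+4-k\omega\}<3$.

In (iii), take $\psi=\varrho^k$ with $1<k<\min\{2,4\theta,\alpha'-3/2\}$. Then $R$ and $\s$ are $\Oc(\varrho^{k-4})$. Near $(x_0,T)$ we have
$\vp(x_0,t)=(T-t)^{k/4}$ and $\vp(x,T)=|x-x_0|^k$, which gives the claim.
\end{proof}

\begin{remark}\label{R:open}
Theorem \ref{T:glob} allows linear growth of $P$, and growth of order $\omega>2$ is ruled out by Proposition \ref{P:sharp}. We do not know whether $\U=\M$ for $1<\omega\le2$.
Nor do we know whether $L^\infty(Q)\subset\U$ for the logarithmic potential. For $P\equiv0$, this is the separation problem for the three-dimensional Cahn--Hilliard equation.
\end{remark}

\section{Differentiability of the control-to-state operator}

In this section only {\bf (H1)} and {\bf (H2)} are assumed. For $u\in\U$ we write $\Sc(u)=(\vp,\mu,\s)$ and $\Sc_1(u)=\vp$, and we regard $\Sc$ as a map into
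\[
\mathcal Y=\X\times C([0,T];H)\times L^\infty(0,T;L^1(\Omega)).
\]
Fix $\bu\in\U$ with $\Sc(\bu)=(\bp,\overline\mu,\overline\s)$, and put
\[
\pi=P(\bp),\qquad\vartheta=P'(\bp)(\overline\s-\overline\mu)\in L^\infty(0,T;L^1(\Omega)),\qquad a=F''(\bp)-1 .
\]
The linearized system in the direction $h\in\M$ is
\begin{equation}\label{ls}
\begin{aligned}
&\pt\xi-\Delta\eta=R_1,\qquad\eta=-\Delta\xi+F''(\bp)\xi,\\
&\pt\rho-\Delta\rho=h-R_1,\qquad R_1=\vartheta\xi+\pi(\rho-\eta),
\end{aligned}
\end{equation}
with homogeneous Neumann and initial conditions. As before, we understand it in the form
\begin{equation}\label{lmild}
\xi=\K g_1,\qquad\rho=\Hc(h-R_1),\qquad g_1=-A(a\xi)+\eta+R_1,
\end{equation}
for $(\xi,\rho)$ in the space $\mathcal B=C([0,T];W)\times L^\infty(0,T;L^1(\Omega))$.

\begin{theorem}\label{T:lin}
For every $h\in\M$ the system \eqref{ls} has a unique solution, and $\|(\xi,\eta,\rho)\|_{\mathcal Y}\le C\|h\|_\M$.
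\end{theorem}

\begin{proof}
We have $\|g_1\|_Z+\|R_1\|_1\le C(\|\xi\|_W+\|\rho\|_1)$. Thus \eqref{lmild} reads $(\xi,\rho)=(0,\Hc h)+\mathcal V(\xi,\rho)$, where by \eqref{sg} and \eqref{H} the linear operator $\mathcal V$ satisfies
\[
\|\mathcal V(\xi,\rho)(t)\|_{W\times L^1}\le C\int_0^t(t-\tau)^{-7/8}\|(\xi,\rho)(\tau)\|_{W\times L^1}\,d\tau .
\]
If the norm of $\mathcal B$ is weighted with $e^{-Lt}$, then $\mathcal V$ has norm at most $CL^{-1/8}$. Hence ${\rm Id}-\mathcal V$ is invertible on $\mathcal B$. The bound in $\X$ follows from \eqref{K}.
\end{proof}

\begin{theorem}\label{T:diff}
The set $\U$ is open in $\M$, and $\Sc:\U\to\mathcal Y$ is continuously Fr\'echet differentiable. The derivative $D\Sc(\bu)h$ is the solution $(\xi,\eta,\rho)$ of \eqref{ls}.
If $F\in C^{k+2}(I)$ and $P\in C^k(I)$ with $k\ge1$, then $\Sc$ is of class $C^k$.
\end{theorem}

\begin{proof}
The pairs $(\vp,\s)$ with $\vp(\bQ)\subset I$ form an open subset of $\mathcal B$. On this set, $F'(\vp)$, $F''(\vp)$ and $P(\vp)$ are $C^k$ functions of $\vp$ with values in $C(\bQ)$.
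Since $\nabla F'(\vp)=F''(\vp)\nabla\vp$, the map $\vp\mapsto F'(\vp)$ is also $C^k$ into $C([0,T];V)$. The remaining operations in \eqref{mild} are bounded and linear or bilinear. Therefore
$(\vp,\s)\mapsto(\mu,g,R)$ is $C^k$ into $C([0,T];H)\times L^\infty(0,T;Z)\times L^\infty(0,T;L^1(\Omega))$.

So \eqref{mild} is an equation $(\vp,\s)=\mathcal T(\vp,\s,u)$ in $\mathcal B$, with $\mathcal T$ of class $C^k$. At $(\bp,\overline\s,\bu)$, the derivative of $\mathcal T$ with respect to $(\vp,\s)$ is $\mathcal V$.
Since ${\rm Id}-\mathcal V$ is invertible, the implicit function theorem shows that $\U$ is open and that $u\mapsto(\vp,\s)$ is $C^k$ into $\mathcal B$, with derivative given by \eqref{lmild}.
Finally, $\vp=e^{-tA^2}\vp_0+\K g$ is $C^k$ into $\X$ by \eqref{K}.
\end{proof}

\section{The control problem}

Besides {\bf (H1)} and {\bf (H2)}, we now assume:

\smallskip\noindent
{\bf (H5)}\ \ $J:C(\bQ)\to[0,\infty)$ is convex and continuous, $\Cc\subset C(\bQ)$ is closed and convex with nonempty interior, and $j:\M\to[0,\infty]$ is convex.

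\smallskip\noindent
Control constraints are encoded in $\Uad=\{j<\infty\}$. A control is {\em feasible} if $u\in\Uad\cap\U$ and $\Sc_1(u)\in\Cc$.

\paragraph{Existence.} The condition on $j$ in the next theorem holds for $j_1$, and for $j_2$ if $\beta_u>0$.

\begin{theorem}\label{T:ex}
Let the sublevel sets of $j$ be weakly star compact, and let there be a feasible control. Suppose that either $\Uad\subset\U$, or all elements of $\Cc$ take values in one compact subset of $I$.
Then {\bf (CP)} has a solution.
\end{theorem}

\begin{proof}
Along a minimizing sequence, $j(u_n)$ is bounded. A subsequence therefore converges weakly star to some $\bu$ with $j(\bu)\le\liminf j(u_n)$.
By Theorem \ref{T:loc}(ii), $\bu\in\U$ and $\Sc_1(u_n)\to\Sc_1(\bu)$ in $C(\bQ)$. Hence $\bu$ is feasible and optimal.
\end{proof}

\paragraph{The adjoint system and first-order necessary optimality conditions.}
Let $\bu\in\U$, and keep the notation of Section 3. For $\nu\in\M$, the adjoint system is
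\begin{equation}\label{ad}
\begin{aligned}
&-\pt p+\Delta q-F''(\bp)q+\vartheta(r-p)=\nu,\qquad q=\Delta p+\pi(r-p),\\
&-\pt r-\Delta r+\pi(r-p)=0,
\end{aligned}
\end{equation}
with homogeneous Neumann conditions and $r(T)=0$. The part of $\nu$ carried by $\{t=T\}$ is the final datum for $p$.
Since $q+Ap=p+\pi(r-p)$, the first equation can be written as
\[
-\pt p+A^2p=\nu+g^*,\qquad g^*=A\bigl(p+\pi(r-p)\bigr)+aq+\vartheta(p-r).
\]
Let $Y=V\cap C(\bO)$. We call $(p,q,r)$ a solution if $(p,r)\in L^1(0,T;W\times Y)$, $q$ is given by \eqref{ad}, and for almost every $t$
\begin{equation}\label{amild}
\begin{aligned}
p(t)&=\int_{\bO\times(t,T]}e^{-(\tau-t)A^2}\delta_y\,d\nu(y,\tau)+\int_t^Te^{-(\tau-t)A^2}g^*(\tau)\,d\tau,\\
r(t)&=\Hc^*\bigl(\pi(p-r)\bigr)(t).
\end{aligned}
\end{equation}

\begin{theorem}\label{T:adj}
For every $\nu\in\M$ the adjoint system has a unique solution. We have $r\in C(\bQ)$ and $r(T)=0$, and for every $h\in\M$ the solution of \eqref{ls} satisfies
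\begin{equation}\label{dual}
\int_{\bQ}\xi\,d\nu=\int_{\bQ}r\,dh .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{sg}, the first term in \eqref{amild} has $W$-norm at most $C\int_{\bO\times(t,T]}(\tau-t)^{-7/8}\,d|\nu|$, and this is integrable in $t$.
Since $\pi$ is bounded in the algebra $Y$ and $\vartheta$ is bounded in $L^1(\Omega)$,
\[
\|g^*\|_Z+\|\pi(p-r)\|_{C(\bO)}\le C(\|p\|_W+\|r\|_Y).
\]
Moreover, $\|e^{t\Delta}w\|_Y\le Ct^{-1/2}\|w\|_{C(\bO)}$. Hence \eqref{amild} is a backward linear Volterra equation in $W\times Y$ with a kernel of size at most $C(\tau-t)^{-7/8}$.
For large $L$, its integral operator is a contraction in the norm $\int_0^Te^{Lt}\|\cdot\|_{W\times Y}\,dt$. This gives existence and uniqueness.
As $\pi(p-r)\in L^1(0,T;C(\bO))$, the function $r$ is continuous and vanishes at $T$.

We now combine \eqref{lmild} with \eqref{amild} and apply Fubini's theorem. The integrals converge absolutely, because by \eqref{sg} the kernel that pairs two elements of $Z$, or one such element and a measure, is at most $C(\tau-t)^{-3/4}$. We obtain
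\[
\int_{\bQ}\xi\,d\nu=\int_0^T\bigl(\langle g_1,p\rangle-\langle g^*,\xi\rangle\bigr)\,dt,\qquad
\int_{\bQ}r\,dh=\int_Q\bigl(rR_1+\pi(p-r)\rho\bigr).
\]
Using $\eta=A\xi+a\xi$ and $q=p+\pi(r-p)-Ap$, we compute
\begin{align*}
\langle g_1,p\rangle&=\io\bigl(-a\xi Ap+\eta p+R_1p\bigr),\\
\langle g^*,\xi\rangle&=\io\bigl(-a\xi Ap+\eta p+(p-r)(\vartheta\xi-\pi\eta)\bigr).
\end{align*}
Since $\vartheta\xi-\pi\eta=R_1-\pi\rho$, the difference equals $\io(rR_1+\pi(p-r)\rho)$. This proves \eqref{dual}.
\end{proof}

\begin{theorem}\label{T:opt}
Let $\bu$ be a local minimizer of {\bf (CP)} with state $\bp$. Then there are $\lambda_0\in\{0,1\}$ and measures $\nu_J\in\partial J(\bp)$ and $\nu_\Cc$, with $(\lambda_0,\nu_\Cc)\ne(0,0)$, such that
\begin{align}
&\int_{\bQ}(\psi-\bp)\,d\nu_\Cc\le0&&\forall\,\psi\in\Cc,\label{normal}\\
&\int_{\bQ}r\,d(v-\bu)+\lambda_0\bigl(j(v)-j(\bu)\bigr)\ge0&&\forall\,v\in\Uad,\label{vi2}
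\end{align}
where $(p,q,r)$ solves the adjoint system with $\nu=\lambda_0\nu_J+\nu_\Cc$. If $\bp+D\Sc_1(\bu)(v-\bu)$ is an interior point of $\Cc$ for some $v\in\Uad$, then $\lambda_0=1$.
In particular, $\lambda_0=1$ and $\nu_\Cc=0$ if $\Cc=C(\bQ)$.
\end{theorem}

\begin{proof}
We use the classical separation argument. Write $\xi_v=D\Sc_1(\bu)(v-\bu)$. Suppose that for some $v\in\Uad$ we had $\psi:=\bp+\xi_v\in{\rm int}\,\Cc$ and $J(\psi)+j(v)<J(\bp)+j(\bu)$.
By Theorem \ref{T:diff}, for small $\tau>0$ the control $\bu+\tau(v-\bu)$ belongs to $\U$, and its state is $(1-\tau)\bp+\tau\psi_\tau$ with $\psi_\tau\to\psi$ in $C(\bQ)$.
By convexity, this control would be feasible and have a smaller cost than $\bu$, which is impossible. Hence the convex sets
\begin{align*}
\mathcal A_1&=\{(\psi-\bp,b):\ \psi\in{\rm int}\,\Cc,\ b>J(\psi)-J(\bp)\},\\
\mathcal A_2&=\{(\xi_v,b):\ v\in\Uad,\ b\le j(\bu)-j(v)\}
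\end{align*}
are disjoint in $C(\bQ)\times\R$. The first is open and nonempty, and the origin lies in $\overline{\mathcal A_1}\cap\mathcal A_2$.
So there is $(\nu,\lambda_0)\ne0$ such that $\lambda_0b-\int\xi\,d\nu$ is nonnegative for $(\xi,b)\in\mathcal A_1$ and nonpositive for $(\xi,b)\in\mathcal A_2$. Necessarily $\lambda_0\ge0$, and we normalize so that $\lambda_0\in\{0,1\}$.

The inequality on $\mathcal A_1$ says that $\nu$ is a subgradient at $\bp$ of the sum of $\lambda_0J$ and the indicator function of $\Cc$. Since $J$ is continuous, the sum rule gives
$\nu=\lambda_0\nu_J+\nu_\Cc$ with \eqref{normal}. The inequality on $\mathcal A_2$, together with \eqref{dual}, is \eqref{vi2}.
Finally, let $\lambda_0=0$ and $\bp+\xi_v\in{\rm int}\,\Cc$. Then $\nu=\nu_\Cc\ne0$, so \eqref{normal} gives $\int\xi_v\,d\nu<0$. This contradicts \eqref{dual} and \eqref{vi2}.
\end{proof}

\begin{corollary}\label{C}
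Let $J$ be given by \eqref{J}, and let $\bu$ be a local minimizer. Then
\[
\nu_J=b_Q\nu_Q+\beta_Q(\bp-\vp_Q)+\bigl(b_\Omega\nu_\Omega+\beta_\Omega(\bp(T)-\vp_\Omega)\bigr)\otimes\delta_T,
\]
where $\nu_Q$ and $\nu_\Omega$ are measures on $\bQ$ and $\bO$ of norm at most one, with
\[
\int(\bp-\vp_Q)\,d\nu_Q=\|\bp-\vp_Q\|_{C(\bQ)},\qquad\int(\bp(T)-\vp_\Omega)\,d\nu_\Omega=\|\bp(T)-\vp_\Omega\|_{C(\bO)} .
\]
Suppose moreover that $\beta_u>0$ and $\lambda_0=1$; the latter is automatic without state constraints.

\noindent{\rm(i)} If $j=j_1$, then $\bu=\max\{u_{\min},\min\{-r/\beta_u,u_{\max}\}\}$ almost everywhere in $Q$. In particular, $\bu$ is continuous on $\bQ$ if $u_{\min}$ and $u_{\max}$ are.

\noindent{\rm(ii)} If $j=j_2$, then $|r|\le\beta_u$ on $\bQ$ and ${\rm supp}\,\bu^\pm\subset\{r=\mp\beta_u\}$. In particular, $\bu$ vanishes in a neighborhood of $t=T$.
\end{corollary}

\begin{proof}
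The form of $\nu_J$ follows from the sum and chain rules and the formula for the subdifferential of a norm. For $j_1$, \eqref{vi2} is equivalent to $\int_Q(r+\beta_u\bu)(v-\bu)\ge0$ for all $v\in\Uad$, which gives (i).
For $j_2$, \eqref{vi2} means that $\|r\|_{C(\bQ)}\le\beta_u$ and $\int r\,d\bu=-\beta_u\|\bu\|_\M$. Since $r$ is continuous and $r(T)=0$, this gives (ii).
\end{proof}

\begin{remark}
Theorem \ref{T:opt} needs no growth or sign condition on $F$ and $P$. Theorem \ref{T:ex} supplies a minimizer, whenever a feasible control exists, in each of the following settings.
\begin{enumerate}
\item[(a)] The hypotheses of \cite{CGRS} hold and $j=j_1$ (Remark \ref{R:src}). Corollary \ref{C}(i) then answers the $L^\infty$ question raised there.
For $b_Q=b_\Omega=0$, where square integrable targets suffice, and $\Cc=C(\bQ)$, we recover \cite[Thm.\ 4.3]{CGRS}.
\item[(b)] Hypotheses {\bf (H3)} and {\bf (H4)} hold, and $j=j_1$, or $j=j_2$ with $\beta_u>0$ (Theorem \ref{T:glob}).
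\item[(c)] $F$ is the logarithmic potential, $j$ is as in (b), and $\Cc=\{\vp_{\min}\le\vp\le\vp_{\max}\}$ with $-1<\vp_{\min}<\vp_{\max}<1$ on $\bQ$.
\end{enumerate}
\end{remark}

\end{document}
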